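# Outage Analysis for Correlated Multiple-scattering MIMO Channels Beyond the Gaussian Approximation: An Approach by Hives

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mutual information (MI) of double-scattering MIMO channels is asymptotically Gaussian, but a central limit theorem (CLT) does not determine small outage probabilities. This paper treats the whole outage curve, for any number of scattering stages and arbitrary correlation at every stage. We write the outage probability as the integral of an explicit log-concave function over a convex set of Knutson–Tao hives, and obtain three results. First, for all dimensions, the outage probability is jointly log-concave in the rate and the logarithm of the SNR. Second, at every SNR and every rate below the ergodic rate, it decays as $e^{-n^2I+o(n^2)}$ with the dimension $n$. The exponent $I$ is given by a convex variational problem involving one universal function. Third, the outage probability can be computed to any relative accuracy in randomized polynomial time, however small it is.

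## I. Introduction

A MIMO link whose signal passes through clusters of scatterers is modeled by a product of random matrices. The double-scattering channel [2] has two Gaussian factors and three correlation matrices. It also describes an intelligent reflecting surface (IRS) operated with statistical channel knowledge. Under slow fading, the reliability of such a link is measured by the probability that the MI falls below the transmission rate.

**The central regime:** The ergodic MI of the double-scattering channel was found in [3]. CLTs were obtained in [4] without correlation and in [5] with correlation. Zhang and Song [1] proved $\mathcal O(1/N)$ convergence rates and proposed longer products as a further direction. Recent work covers generally correlated Gaussian channels [6] and correlated non-Gaussian channels [7]. The CLTs describe rates within $\mathcal O(1)$ nats of the mean, whereas a fixed percentage of back-off amounts to $\Theta(n)$ nats.

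**The tail regime:** For fixed dimensions and infinite SNR, the diversity-multiplexing tradeoff (DMT) of double scattering is known [8], and sharper small-ball asymptotics appear in [9]. At finite SNR, Kazakopoulos *et al.* [10] found the outage exponent of the i.i.d. single-hop channel by a Coulomb gas method. For one correlated hop, the moment generating function is a determinant [11]. The finite-SNR DMT has been studied through bounds and Gaussian approximations [5], [12], [13].

**Motivation:** With three correlation matrices, neither a Coulomb gas nor a determinantal formula is available. The problem contains the large deviations of the spectrum of a product of randomly rotated matrices. Even for sums, tilting by spherical integrals is known to give matching bounds only at special spectra [14]. To our knowledge, the existence of an outage exponent for correlated double scattering was open, as was the existence of an efficient algorithm with guaranteed relative error.

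**Hives:** Hives are discrete concave functions on a triangle. Their volume gives the eigenvalue density of a sum of two randomly rotated matrices [15], [16], and Klyachko [17] showed how to pass from sums to products. Narayanan and Sheffield [18] introduced the surface tension of hives and proved a large deviation principle for the sum of two matrices with regular spectra. Log-concavity of hive measures was used in [19], and volume algorithms were applied to hives in [20]. We build on these ideas. Our starting observation is that, in logarithmic coordinates, the Gaussian factors, the multiplications and the outage event are all compatible with convexity.

### A. Contributions

1) We prove that the outage probability is log-concave in $(R,\log\rho)$ for all dimensions and correlations. Hence the finite-SNR diversity gain is nondecreasing in the SNR and never exceeds its high-SNR limit.

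2) We prove that the large-system outage exponent exists at every rate and SNR, and give a variational formula for it. Rank-deficient correlation and unequal dimensions are allowed. The proof rests on an entropy inequality and does not use the theorem of [18].

3) We give a fully polynomial randomized approximation scheme for the outage probability.

The universal function in 2) is a limit of polytope volumes. We bound it within an additive constant, but do not obtain it in closed form.

### B. Paper Outline and Notations

Section II gives the model and Section III the results. Section IV derives the hive representation and proves Theorem 1. Sections V and VI prove Theorems 2 and 3, and Section VII concludes.

*Notations:* $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ are the spectral, Frobenius and nuclear norms. The *log-spectrum* of an invertible matrix is the nonincreasing vector of the logarithms of its squared singular values. For nonincreasing $v\in\mathbb R^n$, put
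$$\Delta(v)=\prod_{i<j}(v_i-v_j),\qquad S(v)=\prod_{i<j}2\sinh\frac{v_i-v_j}{2},\qquad \kappa_n=\prod_{j=1}^{n-1}j!.$$
Recall that $\log\kappa_n=\frac{n^2}{2}\log n-\frac34n^2+\mathcal O(n)$. A *profile* is a bounded nonincreasing function on $[0,1]$. It is *regular* if $v(t)+\delta t$ is nonincreasing for some $\delta>0$. Vectors are identified with step functions on $[0,1]$, and $\|\cdot\|_1$ is the $L^1[0,1]$ norm. Differential entropy is denoted by $\mathrm{Ent}$.

## II. System Model and Problem Formulation

### A. System Model

For a channel $\mathbf H$ known at the receiver and SNR $\rho$, the MI and the outage probability at rate $R$ are
$$C=\log\det(\mathbf I+\rho\mathbf H\mathbf H^H),\qquad P_{\rm out}(R,\rho)=\mathbb P(C\le R).$$

### B. Channel Model

We consider
$$\mathbf H=\boldsymbol\Phi_0^{1/2}\mathbf X_1\boldsymbol\Phi_1^{1/2}\cdots\mathbf X_K\boldsymbol\Phi_K^{1/2}.\tag{1}$$
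The $\boldsymbol\Phi_k$ are nonzero positive semidefinite $n_k\times n_k$ matrices. The $\mathbf X_k$ are independent $n_{k-1}\times n_k$ matrices with i.i.d. $\mathcal{CN}(0,1/n_k)$ entries. The model of [1] is the case $K=2$. Only the singular values of the deterministic factors matter, so a fixed transmit covariance and fixed IRS phases are included.

### C. Problem Formulation

Let $n=\max_kn_k$. Diagonalize $\boldsymbol\Phi_0$ and $(n/n_k)\boldsymbol\Phi_k$ for $k\ge1$, order the eigenvalues, and pad with zeros to get $n\times n$ matrices $\mathbf A_k$. By unitary invariance, $C$ has the same law for
$$\mathbf H=\mathbf A_0^{1/2}\mathbf X_1\mathbf A_1^{1/2}\cdots\mathbf X_K\mathbf A_K^{1/2},\tag{2}$$
where each $\mathbf X_k$ is now $n\times n$ with $\mathcal{CN}(0,1/n)$ entries. We use (2) from now on.

### D. Assumptions

Only Theorem 2 needs assumptions.

**A.1.** $K$ is fixed and $\sup_n\max_k\|\mathbf A_k\|<\infty$.

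**A.2.** As $n\to\infty$, the ordered eigenvalues of $\mathbf A_k$ converge in $L^1[0,1]$ to a profile $\lambda_k\ge0$.

Under the assumptions of [1], every sequence of channels has a subsequence satisfying A.1 and A.2.

## III. Main Results

### A. Useful Notations

*Hives.* Let $T_n=\{x\in\mathbb Z^2:x_1,x_2\ge0,\ x_1+x_2\le n\}$. For $i=0,1,2$, let $(a_i,b_i)$ be $(e_1,e_2)$, $(e_2,e_2-e_1)$ and $(e_1,e_1-e_2)$, respectively. Each rhombus of the lattice has a *slack*
$$D_ih(x)=h(x+a_i)+h(x+b_i)-h(x)-h(x+a_i+b_i).$$
A *hive* is a function $h:T_n\to\mathbb R$ with $h(0)=0$ whose slacks are nonnegative for all rhombi in $T_n$. Its sides $\alpha(h)$, $\beta(h)$, $\gamma(h)$ are the vectors of increments of
$$j\mapsto h(j,0),\qquad j\mapsto h(n-j,j),\qquad j\mapsto h(0,j).$$
They are nonincreasing. Once $\alpha$ and $\beta$ are given, $n(n-1)/2$ values of $h$ remain *free*.

*Surface tension.* For a field $s=(s_i(x))\ge0$, let $V_\ell(s)$ be the volume of the set of functions $u$ supported on $\{1,\dots,\ell\}^2$ such that $s_i(x)+D_iu(x)\ge0$ for all $i,x$. For constant $s\in(0,\infty)^3$, define
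$$\sigma_\ell(s)=\ell^{-2}\log V_\ell(s),\qquad \sigma(s)=\lim_{\ell\to\infty}\sigma_\ell(s).$$
Both are set to $-\infty$ if some $s_i=0$. By Lemma 1 below, the limit exists, is concave, and satisfies
$$-\log2\le\sigma(s)-\log\min_is_i\le1.\tag{3}$$

*Continuum hives.* Let $\mathbb T=\{x\in\mathbb R^2:x_1,x_2\ge0,\ x_1+x_2\le1\}$. A *continuum hive* is a Lipschitz function $h$ on $\mathbb T$ with $h(0)=0$ such that the three distributions $-\partial_{a_i}\partial_{b_i}h$ are nonnegative measures. Let $s^h$ be the vector of densities of their absolutely continuous parts. The sides of $h$ are the derivatives of $h(t,0)$, $h(1-t,t)$ and $h(0,t)$, and they are profiles. Define
$$\mathcal S(h)=\int_{\mathbb T}\sigma(s^h(x))\,dx,\qquad \mathcal E(v)=\iint_{t<t'}\log\Big(2\sinh\frac{v(t)-v(t')}2\Big)dt\,dt'.$$

*The variational problem.* Let $\omega=(\omega^0,\dots,\omega^K)$ be regular profiles. A *chain* is a sequence of hives $h^1,\dots,h^{2K}$ with
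$$\alpha(h^1)=\omega^0,\qquad \alpha(h^{j+1})=\gamma(h^j),\qquad \beta(h^{2k})=\omega^k\quad(1\le k\le K).\tag{4}$$
We write $g^k=\beta(h^{2k-1})$ and $\gamma=\gamma(h^{2K})$. For a chain of continuum hives, put
$$\mathcal F=\sum_{j=1}^{2K}\mathcal S(h^j)+\mathcal E(\gamma)+\sum_{k=1}^K\Big[\mathcal E(g^k)+\int_0^1(g^k-e^{g^k})\,dt\Big]-\sum_{k=0}^K\mathcal E(\omega^k),$$
$$I_\omega(r,\rho)=-\sup\Big\{\mathcal F:\ \int_0^1\log(1+\rho e^{\gamma})\,dt\le r\Big\}.\tag{5}$$
This maximizes a concave functional over a convex set.

### B. Shape of the Outage Curve

**Theorem 1.** For all $K$, all dimensions and all correlation matrices, $(R,\tau)\mapsto\log P_{\rm out}(R,e^\tau)$ is concave on $(0,\infty)\times\mathbb R$.

*Proof:* See Section IV-B.

**Corollary 1.**

1) Along any rate law $R=m\log\rho+b$ with $m\ge 0$, the finite-SNR diversity gain $-d\log P_{\rm out}/d\log\rho$, taken as a right derivative, is nondecreasing. Its limit is the high-SNR diversity order.

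2) For $0<R<R_1<R_2$ and fixed $\rho$,
$$P_{\rm out}(R)\le P_{\rm out}(R_1)\Big(\frac{P_{\rm out}(R_1)}{P_{\rm out}(R_2)}\Big)^{(R_1-R)/(R_2-R_1)}.$$

3) The $\varepsilon$-outage rate is a convex function of $\log\rho$.

*Proof:* The first two claims restrict Theorem 1 to a line. For the third, the epigraph of the outage rate is the convex set $\{P_{\rm out}\ge\varepsilon\}$. ∎

### C. The Outage Exponent

**Theorem 2.** Under A.1 and A.2, for all $r,\rho>0$ the limit
$$I(r,\rho)=-\lim_{n\to\infty}\frac1{n^2}\log P_{\rm out}(nr,\rho)$$
exists and is finite. Moreover:

1) If the $\log\lambda_k$ are regular profiles, then $I=I_\omega$ with $\omega^k=\log\lambda_k$. In general, $I$ is the limit as $\delta\downarrow0$ of $I_\omega$ with $\omega^k(t)=\log(\lambda_k(t)+\delta)-\delta t$.

2) $I$ is jointly convex in $(r,\log\rho)$.

3) $C/n$ converges in probability to a constant $r_0(\rho)$. The exponent is positive for $r<r_0$ and zero for $r\ge r_0$.

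*Proof:* See Section V.

**Remark 1** (Comparison with existing results). For $K=2$, $r_0$ is the normalized ergodic rate of [1], [3]. The CLT in [1] concerns $R=\mathbb EC+\mathcal O(1)$, while Theorem 2 covers every rate $nr$ with $0<r<r_0$. The exponent in [10] concerns $K=1$ without correlation. Since the functions in Theorem 1 are concave, their slopes also converge wherever $I$ is differentiable. The gradient of $I$ therefore gives the finite-SNR DMT of large systems.

**Remark 2** (An explicit approximation). The function $\sigma$ does not depend on the channel. Replace it by $\log\min_is_i+\frac12(1-\log2)$. Then (5) becomes fully explicit, and by (3) its value changes by less than $0.85K$ for every rate, SNR and correlation.

### D. Computation at Finite Size

**Theorem 3.** Suppose that $R$, $\rho$ and the nonzero eigenvalues of the $\mathbf A_k$ lie in $[e^{-\Lambda},e^{\Lambda}]$, with $\Lambda\ge1$. For $0<\varepsilon<1$, a randomized algorithm returns a number within a factor $1\pm\varepsilon$ of $P_{\rm out}(R,\rho)$ with probability at least $3/4$. It uses $\mathrm{poly}(n,K,\Lambda,1/\varepsilon)$ real arithmetic operations and evaluations of $\exp$ and $\log$.

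*Proof:* See Section VI.

**Remark 3.** Direct simulation needs about $1/P_{\rm out}$ samples, which is $e^{\Theta(n^2)}$ by Theorem 2. The degree of the polynomial in Theorem 3 is large, and we have not optimized it.

## IV. Methodology and Preliminary Results

### A. Tools

Below, $\mathbf U$ is a Haar unitary matrix, and $\alpha\circ\beta$ is the log-spectrum of $e^{\mathrm{diag}(\alpha)/2}\mathbf Ue^{\mathrm{diag}(\beta)/2}$.

*1. Hives and sums* [15], [16]. Let $\alpha,\beta$ be strictly decreasing. The ordered spectrum of $\mathrm{diag}(\alpha)+\mathbf U\mathrm{diag}(\beta)\mathbf U^H$ has the law of $\gamma(h)$, where $h$ is a hive with sides $\alpha,\beta$ whose free values have density $\kappa_n\Delta(\gamma(h))/(\Delta(\alpha)\Delta(\beta))$.

*2. Spherical functions* [21, Ch. IV]. For $y\in\mathbb R^n$, let $\psi_y(\alpha)=\mathbb Ee^{\mathrm{Tr}(\mathrm{diag}(y)\mathbf U\mathrm{diag}(\alpha)\mathbf U^H)}$ and $\varphi_y=\psi_y\Delta/S$. Then $\mathbb E\varphi_y(\alpha\circ\beta)=\varphi_y(\alpha)\varphi_y(\beta)$.

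*3. Prékopa's theorem* [22]. Integrating a log-concave function over some of its variables gives a log-concave function.

*4. The Gelfand–Naimark inequality* [23, Ch. III]. The log-spectrum of $\mathbf{PQ}$ minus that of $\mathbf Q$ is majorized by that of $\mathbf P$. Hence, for the same $\mathbf U$,
$$\|\alpha\circ\beta-\alpha'\circ\beta'\|_1\le\|\alpha-\alpha'\|_1+\|\beta-\beta'\|_1.\tag{6}$$

*5. Volume computation* [24]. Let a convex body in $\mathbb R^d$ be given by a membership oracle, an inner ball of radius $r_1$ and an outer ball of radius $r_2$. Its volume can be found within a factor $1\pm\varepsilon$, with probability at least $3/4$, in time $\mathrm{poly}(d,1/\varepsilon,\log(r_2/r_1))$.

### B. The Hive Representation

Suppose first that each $\mathbf A_k$ has distinct positive eigenvalues, with ordered logarithms $\omega^k\in\mathbb R^n$. A chain (4) of hives on $T_n$ is parametrized by $z\in\mathbb R^{Kn^2}$, which lists $g^1,\dots,g^K$ and the free values of the $2K$ hives. All hive values are affine in $z$, so the chains form a polyhedron.

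**Proposition 1.** The log-spectrum of $\mathbf H$ has the law of $\gamma$ when $z$ is drawn from this polyhedron with density
$$f(z)=n^{Kn^2}\,\frac{S(\gamma)}{\prod_{k=0}^KS(\omega^k)}\prod_{k=1}^KS(g^k)\exp\Big(n\sum_{i=1}^n(g_i^k-e^{g_i^k})\Big).\tag{7}$$
The same holds jointly with $g^k$ being the log-spectrum of $\mathbf X_k$. The function $f$ is log-concave.

*Proof:* Let $\nu_+$ be the law in Tool 1 and $\nu_\times$ the law of $\alpha\circ\beta$. By independence, $\int\psi_y\,d\nu_+=\psi_y(\alpha)\psi_y(\beta)$. By Tool 2, the measures
$$\frac{\Delta}{S}\,\nu_\times\qquad\text{and}\qquad\frac{\Delta(\alpha)\Delta(\beta)}{S(\alpha)S(\beta)}\,\nu_+$$
give the same integral to every $\psi_y$. These integrals are the Laplace transforms of the associated unitarily invariant measures on Hermitian matrices, which have compact support. So the two measures coincide. As in [17], $\alpha\circ\beta$ therefore has the law of $\gamma(h)$ under the hive density
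$$\kappa_n\frac{S(\gamma(h))}{S(\alpha)S(\beta)}.\tag{8}$$

The ordered eigenvalues $\mu$ of $\mathbf X_k\mathbf X_k^H$ have density $n^{n^2}\kappa_n^{-2}\Delta(\mu)^2e^{-n\sum\mu_i}$. Thus $g=\log\mu$ has density
$$n^{n^2}\kappa_n^{-2}S(g)^2\exp\Big(n\sum_i(g_i-e^{g_i})\Big).\tag{9}$$

The left and right singular vectors of $\mathbf X_k$ can be taken Haar distributed and independent of each other and of $g$. So $\mathbf H$ is a product of $2K+1$ diagonal matrices separated by independent Haar matrices. Given the $g^k$, the log-spectra of the partial products form a Markov chain with transitions (8).

Multiply $K$ factors (9) and $2K$ factors (8). The constants $\kappa_n$ and the intermediate factors $S$ cancel, which gives (7). Finally, $\log\sinh$ and $g-e^g$ are concave. ∎

*Proof of Theorem 1:* In the case above,
$$P_{\rm out}(R,e^\tau)=\int f(z)\,\mathbf 1\Big\{\sum_i\log(1+e^{\tau+\gamma_i})\le R\Big\}dz.\tag{10}$$
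The set in braces is convex in $(z,R,\tau)$, so Tool 3 applies.

General $\mathbf A_k$ are limits of matrices with distinct positive eigenvalues, and $C$ converges pointwise. The law of $C$ has no atoms, because $e^C$ is a nonconstant polynomial of Gaussian variables. Thus $P_{\rm out}$ converges, and log-concavity passes to the limit. ∎

### C. Preliminary Results

A *grid* consists of the rows and the columns in two consecutive residue classes modulo $\ell+2$, called *corridors*. Their complement is a union of $\ell\times\ell$ *boxes*, of density $\theta_\ell=\ell^2/(\ell+2)^2$. A rhombus meets at most one box. A box is *good* if all sites within $\ell^\infty$-distance 2 of it lie in $T_n$. All but $\mathcal O(n\ell)$ sites of $T_n$ lie in corridors or good boxes.

**Lemma 1.** $V_\ell$ is nondecreasing, log-concave and homogeneous of degree $\ell^2$. Moreover,
$$-\log2\le\sigma_\ell(s)-\log\min_is_i\le1+2\log(1+2/\ell),$$
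and $\sigma_\ell(s)$ converges as $\ell\to\infty$.

*Proof:* See Appendix A.

Write $p_n(r)=n^{-2}\log P_{\rm out}(nr,\rho)$.

**Lemma 2.**

(a) Consider two products of $2K+1$ matrices $\mathbf F_j$ and $\mathbf F_j'$ of size $n$. Suppose all factors have nuclear norm at most $Mn$, and $\|\mathbf F_j-\mathbf F'_j\|_*\le\delta n$. Then their MIs differ by at most $n\zeta(\delta)$, where $\zeta$ depends only on $K,M,\rho$ and $\zeta(0+)=0$.

(b) For $M\ge1$ and $0<t\le1$,
$$\mathbb P(\|\mathbf X_k\|_F^2>Mn)\le e^{-n^2(M-1-\log M)},\qquad \mathbb P(\|\mathbf X_k\|_F^2\le2tn)\ge t^{n^2}/2.$$

(c) For each $r>0$ there is $c$ such that, on $[r,\infty)$, $p_n\ge-c$ and $p_n$ is $c$-Lipschitz. The constant depends only on $r,K,\rho$ and a bound on the $\|\mathbf A_k\|$.

*Proof:* See Appendix B.

**Lemma 3.**

(a) The increments of a hive in the directions $e_1$, $e_2-e_1$ and $e_2$ lie in $[\alpha_n,\alpha_1]$, $[\beta_n,\beta_1]$ and $[\alpha_n+\beta_n,\alpha_1+\beta_1]$, respectively.

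(b) If uniformly bounded nonincreasing vectors $v_n$ converge a.e. to $v$, then $\limsup n^{-2}\log S(v_n)\le\mathcal E(v)$. If their consecutive gaps are at least $\delta/n$, then $n^{-2}\log S(v_n)\to\mathcal E(v)$. Likewise, $\mathcal E$ is continuous under bounded a.e. convergence of profiles that are regular with a common $\delta$.

*Proof:* (a) The $e_1$-increment does not increase under a step $e_2$ or $e_1-e_2$. Moving along $-e_2$ and along $e_1-e_2$ to the side $\alpha$ gives the two bounds. The second direction is symmetric, and the third increment is a sum of the first two.

(b) The integrands are bounded above, so Fatou's lemma gives the first claim. Under the gap condition, they are bounded below by a constant plus $\log(t'-t)$, so dominated convergence applies. ∎

## V. The Outage Exponent: Proof of Theorem 2

The proof has five steps. In Steps 1–3, the $\omega^k$ are regular profiles and $\mathbf A_k=\mathrm{diag}(e^{\omega^k(i/n)})$. We show that $p_n(r)\to-I_\omega(r)$, omitting $\rho$ from the notation. Step 4 removes this restriction, and Step 5 locates the zeros of $I$.

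### A. Step 1: Truncation of the Gaussian Factors

Fix $\eta>0$. By Lemma 2(b) and (c), there is $M$ such that the event $\mathcal M=\{\max_k\|\mathbf X_k\|_F^2\le Mn\}$ satisfies $\mathbb P(\mathcal M^c)\le\frac12\mathbb P(C\le nr)$.

For $B\ge1$, apply the increasing map
$$\chi(\mu)=B^{-1}+B(1-e^{-\mu/B})$$
to all squared singular values of all $\mathbf X_k$, keeping the singular vectors. We have $\chi'(\mu)=e^{-\mu/B}$ and $\chi(\mu)\le\mu+B^{-1}$. Since $\sinh t\ge t$,
$$|\chi(\mu)-\chi(\mu')|\ge|\mu-\mu'|\,e^{-(\mu+\mu')/(2B)}.$$
Hence, on $\mathcal M$, the Wishart density at the image times the Jacobian is at least $e^{-(M+1)n^2/B}$ times the original density, for each $k$.

Also $|\sqrt{\chi(\mu)}-\sqrt\mu|\le(1+\mu)/\sqrt B$. So each $\mathbf X_k$ moves by at most $n(1+M)/\sqrt B$ in nuclear norm. Taking $B$ large and using Lemma 2(a), we obtain
$$\mathbb P(C\le nr)\le2e^{\eta n^2}Z_n,\qquad Z_n=\mathbb P\big(C\le n(r+\eta),\ |g_i^k|\le\log 2B\ \ \forall i,k\big).\tag{11}$$

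### B. Step 2: The Upper Bound

The main estimate bounds the entropy of a random hive by the surface tension of its mean.

**Lemma 4.** Let $h_n$ be random hives on $T_n$ whose increments are bounded by $\Lambda\ge1$. Let $Y_n$ be a random vector that determines $\alpha(h_n)$ and $\beta(h_n)$, and suppose the free values have a conditional density given $Y_n$. If $n^{-1}\mathbb Eh_n(nx)\to h(x)$ uniformly, then $h$ is a continuum hive and
$$\limsup_n\frac1{n^2}\Big[\mathrm{Ent}(h_n\mid Y_n)+\frac{n^2}2\log n\Big]\le\mathcal S(h).$$

*Proof:* Fix a grid. Reveal the free values in this order: corridor rows, corridor columns, boxes that are not good, and good boxes. We bound each conditional entropy by the logarithm of the available volume.

*Corridors.* Along a row or column, $h_n$ is concave, and its second differences have total size at most $2\Lambda$. Apart from at most two initial values, each new value is determined by its second difference and by values already known. This change of variables is triangular with unit Jacobian. A line with $k$ such new values therefore contributes at most
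$$\log\frac{(2\Lambda)^k}{k!}+\mathcal O(\log n)\le-k\log n+2\Lambda n+\mathcal O(\log n).$$
There are at most $4n/\ell+\mathcal O(1)$ such lines.

*Boxes that are not good.* Each of these $\mathcal O(n\ell)$ values lies in an interval of length $2\Lambda n$, and contributes at most $\log(2\Lambda n)$.

*Good boxes.* Given the corridors, the admissible values in the box at position $y$ lie in a set of volume $V_\ell(Dh_n(\cdot+y))$. Put $\bar s=n\,D\,\mathbb Eh_n$. By Lemma 1 and Jensen's inequality, this box contributes at most
$$\log V_\ell(\bar s(\cdot+y))-\ell^2\log n.$$

Add the contributions and average over the $(\ell+2)^2$ translates of the grid. This gives
$$\mathrm{Ent}(h_n\mid Y_n)+\frac{n^2}2\log n\le\frac1{(\ell+2)^2}\sum_{y\ \rm good}\log V_\ell(\bar s(\cdot+y))+\frac{8\Lambda n^2}\ell+o(n^2),\tag{12}$$
where the sum now runs over all positions of a good box.

Slacks telescope along the direction $b_i$. Hence the measures $n^{-2}\sum_x\bar s_i(x)\delta_{x/n}$ have mass at most $2\Lambda$. Along a subsequence attaining the $\limsup$, they converge weakly to measures $\nu_i$ on $\mathbb T$. In the interior, $\nu_i=-\partial_{a_i}\partial_{b_i}h$. So $h$ is a continuum hive.

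Partition $\mathbb T$ into cells $W$ by a square mesh whose lines carry no $\nu_i$-mass. Apply Jensen's inequality to the terms of (12) with $y/n\in W$. For each fixed rhombus of the box, the average of $\bar s_i(\cdot+y)$ over these $y$ has upper limit at most $\nu_i(W)/|W|$. Since $V_\ell$ is nondecreasing, the $\limsup$ in the lemma is at most
$$\theta_\ell\sum_W|W|\,\sigma_\ell\big(\nu(W)/|W|\big)+8\Lambda/\ell.$$

Now refine the mesh dyadically. The ratios $\nu(W)/|W|$ converge a.e. to $s^h$ and are bounded in $L^1$. By Lemma 1, the positive parts of the integrands are therefore uniformly integrable. Fatou's lemma gives the bound
$$\theta_\ell\int_{\mathbb T}\sigma_\ell(s^h)\,dx+8\Lambda/\ell.$$
Let $\ell\to\infty$ and apply Fatou's lemma again, with a majorant of the form $c+\log^+s_0^h$. ∎

By Proposition 1, $Z_n$ is the integral of $f$ over a bounded convex set. Let $z$ have density $f/Z_n$ on this set, and let $\bar z=\mathbb Ez$. By log-concavity,
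$$\log Z_n=\mathrm{Ent}(z)+\mathbb E\log f(z)\le\mathrm{Ent}(z)+\log f(\bar z).\tag{13}$$

By Lemma 3(a), all hive increments are bounded uniformly in $n$. Take a subsequence attaining $\limsup n^{-2}\log Z_n$ along which the rescaled mean hives converge uniformly. Their sides then converge boundedly a.e., by concavity. The point $\bar z$ satisfies the convex rate constraint. So the limit is a continuum chain with $\int\log(1+\rho e^\gamma)\,dt\le r+\eta$.

Expand $\mathrm{Ent}(z)$ by the chain rule, taking the $g^k$ first and then the hives in order. The $g^k$ contribute at most $\mathcal O(n)$. Lemma 4 gives
$$\limsup n^{-2}\big[\mathrm{Ent}(z)+Kn^2\log n\big]\le\sum_j\mathcal S(h^j).$$
By (7) and Lemma 3(b),
$$\limsup n^{-2}\big[\log f(\bar z)-Kn^2\log n\big]\le\mathcal F-\sum_j\mathcal S(h^j).$$
Combining these with (11) and (13), for every $\eta>0$,
$$\limsup_np_n(r)\le\eta-I_\omega(r+\eta).\tag{14}$$

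### C. Step 3: The Lower Bound

For a profile $v$, write $v_\varepsilon(t)=v(t)-2\varepsilon t$. By monotone convergence, $\mathcal E(v_\varepsilon)\downarrow\mathcal E(v)$ as $\varepsilon\downarrow0$.

**Lemma 5.** Let $h$ be a continuum hive with sides $\alpha,\beta,\gamma$ and $\mathcal S(h)>-\infty$, and let $\varepsilon,\eta>0$. For all large $n$, and all ordered vectors with $\|\alpha'-\alpha\|_1\le\eta$ and $\|\beta'-\beta\|_1\le\eta$,
$$\frac1{n^2}\log\mathbb P\big(\|\alpha'\circ\beta'-\gamma\|_1\le2\eta+6\varepsilon\big)\ge\mathcal S(h)+\mathcal E(\gamma_\varepsilon)-\mathcal E(\alpha_\varepsilon)-\mathcal E(\beta_\varepsilon)-\frac34-\varepsilon.$$

*Proof:* Let $q(x)=-(x_1^2+x_1x_2+x_2^2)$. All its slacks equal 1, and its sides are $-2t$, $1-2t$ and $-2t$.

*Smoothing.* Convolve $h$ with a mollifier of radius $w$. Compose the result with the contraction toward the centroid of $\mathbb T$ by a factor $1-cw$, with $c$ large enough that the composition is smooth on a neighborhood of $\mathbb T$. Subtract its value at $0$, add $\varepsilon q$, and call the result $h^w$.

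We have $s_i^{h^w}\ge\varepsilon$ everywhere, and $\liminf_{w\to0}s_i^{h^w}\ge s_i^h$ at Lebesgue points. By (3) and Fatou's lemma, $\liminf_{w\to0}\mathcal S(h^w)\ge\mathcal S(h)$.

The sides of $h^w$ converge boundedly a.e. to $\alpha_\varepsilon$, $\beta_\varepsilon+\varepsilon$ and $\gamma_\varepsilon$. By Lemma 3(b), their values of $\mathcal E$ converge as well. Fix $w$ so small that the sides are within $3\varepsilon/2$ of $\alpha,\beta,\gamma$ in $L^1$, and the total loss in $\mathcal S$ and the three values of $\mathcal E$ is below $\varepsilon/2$.

*Discretization.* Put $h_n(x)=nh^w(x/n)$. Its slacks are at least $\varepsilon/n$, and $nDh_n(x)=s^{h^w}(x/n)+o(1)$ uniformly. Fix a grid with $\ell\ge2$, and perturb the free values of $h_n$ as follows.

- In each good box, add any $u$ supported on that box with $(1-1/\ell)Dh_n+Du\ge0$.
- At every other free site, add any number of modulus at most $\varepsilon/(4\ell n)$.

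The second perturbation changes each slack by at most $\varepsilon/(\ell n)$, so the result is a hive. By Lemma 1, the logarithm of the volume of these hives is at least
$$-\frac{n^2}2\log n+n^2\Big[\theta_\ell\int_{\mathbb T}\big(\sigma_\ell(s^{h^w})+\log(1-1/\ell)\big)dx+\frac{1-\theta_\ell}2\log\frac\varepsilon{2\ell}\Big]-o(n^2).$$
The bracket tends to $\mathcal S(h^w)$ as $\ell\to\infty$.

For all these hives, the third side is within $\mathcal O(1/n)$ of $\gamma(h_n)$ and has gaps at least $\varepsilon/n$. Integrate (8) over them, using Lemma 3(b) and the asymptotics of $\kappa_n$. For large $\ell$ and then large $n$, the claimed lower bound holds for the event
$$\|\alpha(h_n)\circ\beta(h_n)-\gamma\|_1\le2\varepsilon.$$
The vectors $\alpha(h_n)$ and $\beta(h_n)$ are within $\eta+2\varepsilon$ of $\alpha'$ and $\beta'$. So (6) completes the proof. ∎

Take a continuum chain that is feasible in (5) and has $\mathcal F>-\infty$. Integrate (9) over the cube of half-width $\varepsilon/(2n)$ centered at $(g^k_\varepsilon(i/n))_i$. For large $n$, the log-spectrum of $\mathbf X_k$ is then within $2\varepsilon$ of $g^k$ in $L^1$ with probability at least
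$$\exp\Big(n^2\Big[\frac32+2\mathcal E(g^k_\varepsilon)+\int_0^1(g^k_\varepsilon-e^{g^k_\varepsilon})\,dt-o(1)\Big]\Big).\tag{15}$$

Condition on these $K$ independent events and apply Lemma 5 to $h^1,\dots,h^{2K}$ in turn. The final log-spectrum is within $c_K\varepsilon$ of $\gamma$ in $L^1$, where $c_K$ depends only on $K$. Since $x\mapsto\log(1+\rho e^x)$ is 1-Lipschitz, we get $C\le n(r+c_K\varepsilon)$.

Now add the exponents. The constants cancel, because $K\cdot\frac32=2K\cdot\frac34$. The terms $\mathcal E(\gamma(h^j)_\varepsilon)$ with $j<2K$ telescope. What remains tends to $\mathcal F$ as $\varepsilon\downarrow0$. Hence $\liminf p_n(r+\eta)\ge-I_\omega(r)$ for every $\eta>0$.

Together with (14) at the rate $r-\eta$, and the uniform Lipschitz bound of Lemma 2(c), this proves $p_n(r)\to-I_\omega(r)$.

### D. Step 4: General Correlation

Let $C^\delta$ and $p_n^\delta$ refer to the channel of Steps 1–3 with $\omega^k(t)=\log(\lambda_k(t)+\delta)-\delta t$, built from the same $\mathbf X_k$. By A.1 and A.2, the square roots of the two sets of correlation matrices differ in nuclear norm by at most $n\,o_\delta(1)$ for large $n$.

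Fix a small $\eta>0$. By Lemma 2(b) and (c), choose $M$, independent of $\delta\le1$, so that $\mathbb P(\mathcal M^c)$ is less than half of both outage probabilities at rate $nr$. By Lemma 2(a), $|C-C^\delta|\le n\eta$ on $\mathcal M$ for all small $\delta$ and large $n$. Lemma 2(c) then gives
$$\limsup_n|p_n(r)-p_n^\delta(r)|\le c\eta.$$

Each sequence $p_n^\delta(r)$ converges. Therefore $p_n(r)$ converges, and its limit is $\lim_{\delta\downarrow0}\lim_np_n^\delta(r)$. If the $\log\lambda_k$ are regular, the same argument applies with $\delta=0$. This proves 1). The limit is finite by Lemma 2(c), and 2) follows from Theorem 1.

### E. Step 5: The Zeros of the Exponent

Let $C^B$ be the MI after clipping the singular values of each $\mathbf X_k$ at $B$. Clipping is the projection onto a convex set, so it is 1-Lipschitz in Frobenius norm. Hence $C^B$ is an $\mathcal O(\sqrt n)$-Lipschitz function of the $\mathbf X_k$. The entries have variance $1/n$, so Gaussian concentration gives
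$$\mathbb P(|C^B-\mathbb EC^B|>\eta n)\le2e^{-c_1n^2},\qquad c_1=c_1(B,\eta)>0.$$

If $\|\mathbf X_k\|_F^2\le2n$, clipping moves $\mathbf X_k$ by at most $2n/B$ in nuclear norm. Take $B$ large and use Lemma 2(a) and (b). It follows that $C/n$ is within $4\eta$ of its median $m_n$, except with probability $e^{-\Omega(n^2)}$. The medians are bounded, by Lemma 2(a) and (b).

Thus $I(r)=0$ for $r>\liminf m_n$, and $I(r)>0$ for $0<r<\limsup m_n$. These two statements force $m_n$ to converge to some $r_0$. Continuity of the convex function $I$ covers $r=r_0$, and 3) follows. ∎

## VI. Computation: Proof of Theorem 3

Here "poly" denotes an explicit polynomial bound in $n,K,\Lambda,1/\varepsilon$. It suffices to achieve relative error $\mathcal O(\varepsilon)$.

*1) An a priori bound.* We have $C\le\rho\prod_k\|\mathbf A_k\|\prod_k\|\mathbf X_k\|_F^2$. Apply Lemma 2(b) to $\mathbf X_1$ with $t=\frac12e^{-(K+3)\Lambda}(2n)^{-K}$, and to the other factors with $t=1$. This gives $P_{\rm out}(R/2)\ge e^{-D}$ with $D=\mathrm{poly}$. By Theorem 1, $\log P_{\rm out}$ is $(4D/R)$-Lipschitz on $[3R/4,\infty)$.

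*2) Separating the eigenvalues.* Add $\delta(n+1-i)$ to the $i$-th eigenvalue of each $\mathbf A_k$. Outside an event of probability $\varepsilon e^{-D}$, all $\|\mathbf X_k\|_F^2$ are at most poly. Then $C$ changes by at most
$$\sqrt{n\rho}\,\|\mathbf H-\mathbf H'\|_F\le\sqrt\delta\,e^{\rm poly}.$$
For a suitable $\delta=e^{-\rm poly}$, part 1) shows that $P_{\rm out}$ changes by a factor $1\pm\mathcal O(\varepsilon)$. Now (10) applies, with $|\omega_i^k|\le\mathrm{poly}$ and all gaps of the $\omega^k$ at least some $\xi=e^{-\rm poly}\le1$.

*3) Reduction to a volume.* Shifting the eigenvalues in the Wishart density gives $\mathbb P(\mu_n<x)=1-e^{-n^2x}$. Markov's inequality gives $\mathbb P(\mu_1>x)\le n/x$. So imposing $|g_i^k|\le B$, for a large $B=\mathrm{poly}$, changes (10) by at most $\varepsilon e^{-D}$.

Let $\mathcal K$ be the resulting convex domain of integration. By Lemma 3(a), it lies in a cube of side poly, and $\log f\le F$ on it for some $F=\mathrm{poly}$. Put $U=F-\log f$, which is convex and nonnegative. For a large $U_0=\mathrm{poly}$, the region $U>U_0$ contributes at most $\varepsilon e^{-D}$ to the integral.

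For an integer $J\ge2U_0^2/\varepsilon$, define the convex body
$$\mathcal K'=\{(z,y)\in\mathcal K\times\mathbb R^J:\ 2\|y\|_\infty\le1-U(z)/J\}.$$
Its volume is $\int_{\mathcal K}(1-U/J)_+^J\,dz$. The integrand is at most $e^{-U}$, and it is at least $e^{-U-\varepsilon}$ where $U\le U_0$. Hence
$$e^F\,\mathrm{vol}(\mathcal K')=(1\pm\mathcal O(\varepsilon))P_{\rm out}.$$

*4) An inner ball.* Take $g_i^k=-B_0-i$. Given sides $\alpha,\beta$ with gaps at least $\xi$, let $q$ be the quadratic of Lemma 5, restricted to $T_n$. Put $\alpha^\circ=\alpha-\frac\xi4\alpha(q)$ and $\beta^\circ=\beta-\frac\xi4\beta(q)$, which are still decreasing, and define
$$h(x)=\sum_{i\le x_1+x_2}\alpha^\circ_i+\sum_{i\le x_2}\beta_i^\circ+\frac\xi4q(x).$$
This is a hive with sides $\alpha,\beta$. Its slacks are at least $\xi/4$, and its third side has gaps at least $\xi$.

Iterating this construction produces a chain $z_0$. By Lemma 3(a), some $B_0=\mathrm{poly}$ ensures $n\rho e^{\gamma_1}\le R/2$. We take $B>B_0+n+1$.

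Moving $z_0$ by at most $\xi/(100Kn)$ in each coordinate moves every hive value by at most $\xi/100$. So this cube lies in $\mathcal K$, and $U\le\mathrm{poly}$ on it. After enlarging $J$ polynomially, $\mathcal K'$ contains a ball of radius $e^{-\rm poly}$ around $(z_0,0)$. It lies in a ball of radius poly, and membership can be tested directly. Tool 5 completes the proof. ∎

## VII. Conclusion

In logarithmic coordinates, outage of a correlated product channel is a convex event under a log-concave measure. This gives the concavity of the outage curve at every size, its large-system exponent at every rate and SNR, and a polynomial-time method for evaluating it. Two questions remain open. A closed form for $\sigma$ would make (5) fully explicit. Line-of-sight components break the unitary invariance used here and require a different argument.

## Appendix A: Proof of Lemma 1

Monotonicity and homogeneity are immediate. Log-concavity follows from Tool 3, since the constraints are linear in $(s,u)$.

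Let $s$ be constant and $b=\min_is_i$. Every $u$ with $|u|\le b/4$ is admissible, which gives the lower bound.

For the upper bound, fix $i$. For each site $v$ of the box, put $y_v=s_i+D_iu(v-a_i-b_i)$. Order the sites by a linear functional that is positive on $a_i$ and $b_i$. The map $u\mapsto y$ is then triangular with diagonal entries $-1$. At most $(\ell+2)^2$ rhombi of type $i$ meet the box, and $\sum_xD_iu(x)=0$. Hence $y\ge0$ and $\sum_vy_v\le s_i(\ell+2)^2$. It follows that
$$V_\ell(s)\le\frac{(s_i(\ell+2)^2)^{\ell^2}}{(\ell^2)!},$$
and $k!\ge(k/e)^k$ gives the upper bound.

For convergence, place a grid of $\ell$-boxes in a box of side $\ell'$. In each complete small box, choose $u$ admissible for $(1-1/\ell)s$. At every other site, choose $|u|\le b/(4\ell)$. The result is admissible for $s$, so
$$\liminf_{\ell'\to\infty}\sigma_{\ell'}(s)\ge\theta_\ell\big(\sigma_\ell(s)+\log(1-1/\ell)\big)+(1-\theta_\ell)\log\frac b{2\ell}.$$
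Taking the $\limsup$ over $\ell$ shows that the limit exists. ∎

## Appendix B: Proof of Lemma 2

(a) Change one factor at a time. Let $\mathbf E=\mathbf H'-\mathbf H$ and $p=1/(2K+1)$. Hölder's inequality for Schatten quasi-norms gives $\mathrm{Tr}|\mathbf E|^p\le n(M^{2K}\delta)^p$. Also,
$$\mathbf H'\mathbf H'^H\preceq(1+\delta)\mathbf H\mathbf H^H+(1+1/\delta)\mathbf E\mathbf E^H.$$
The function $\log\det(\mathbf I+\cdot)$ is monotone and subadditive on positive semidefinite matrices, and $\log(1+x^2)\le(2/p)x^p$. Therefore
$$C'-C\le n\delta+\frac2p\big(\rho(1+1/\delta)\big)^{p/2}\,n\,(M^{2K}\delta)^p.$$
After division by $n$, the right side tends to zero with $\delta$. The reverse inequality follows by symmetry.

(b) The variable $n\|\mathbf X_k\|_F^2$ is Gamma distributed with shape $n^2$, and the first claim is its Chernoff bound. Markov's inequality gives $\mathbb P(\|\mathbf X_k\|_F^2\le2n)\ge1/2$. Scaling this ball by $\sqrt t$ multiplies its volume by $t^{n^2}$ and does not decrease the Gaussian density. This gives the second claim.

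(c) Suppose $\|\mathbf X_1\|_F^2\le2tn$ and $\|\mathbf X_k\|_F^2\le2n$ for $k>1$. Compare with $\mathbf X_1=0$ using (a) and $\|\cdot\|_*\le\sqrt n\|\cdot\|_F$. This gives $C\le nr/2$ for a small $t$ that does not depend on $n$. By (b),
$$p_n(r/2)\ge\log t-K\log2.$$
The function $p_n$ is nonpositive and nondecreasing, and it is concave by Theorem 1. Its slope on $[r,\infty)$ is therefore at most $2|p_n(r/2)|/r$. ∎

## References

[1] X. Zhang and S. Song, "Asymptotic mutual information analysis for double-scattering MIMO channels: A new approach by Gaussian tools," arXiv:2207.12709.

[2] D. Gesbert, H. Bölcskei, D. A. Gore, and A. J. Paulraj, "Outdoor MIMO wireless channels: Models and performance prediction," *IEEE Trans. Commun.*, vol. 50, 2002.

[3] J. Hoydis, R. Couillet, and M. Debbah, "Asymptotic analysis of double-scattering channels," in *Proc. Asilomar Conf.*, 2011.

[4] Z. Zheng, L. Wei, R. Speicher, R. R. Müller, J. Hämäläinen, and J. Corander, "Asymptotic analysis of Rayleigh product channels: A free probability approach," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

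[5] X. Zhang, X. Yu, and S. Song, "Outage probability and finite-SNR DMT analysis for IRS-aided MIMO systems: How large IRSs need to be?" *IEEE J. Sel. Topics Signal Process.*, vol. 16, 2022.

[6] Z. Zhuang, A. Tang, X. Zhang, D. Xu, and S. Song, "A unified framework for characterizing general MIMO channels," arXiv:2610.08932.

[7] "Mutual information and outage analysis of correlated non-Gaussian MIMO channels," arXiv:2612.10334.

[8] S. Yang and J.-C. Belfiore, "Diversity-multiplexing tradeoff of double scattering MIMO channels," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[9] J. Tian, "Small-ball asymptotics of Gaussian matrix products: Open Fermi shells and the Grassmannian," arXiv:2611.22414.

[10] P. Kazakopoulos, P. Mertikopoulos, A. L. Moustakas, and G. Caire, "Living at the edge: A large deviations approach to the outage MIMO capacity," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

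[11] S. H. Simon, A. L. Moustakas, and L. Marinelli, "Capacity and character expansions: Moment-generating function and other exact results for MIMO correlated channels," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[12] R. Narasimhan, "Finite-SNR diversity–multiplexing tradeoff for correlated Rayleigh and Rician MIMO channels," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[13] S. Loyka and G. Levin, "Finite-SNR diversity-multiplexing tradeoff via asymptotic analysis of large MIMO systems," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[14] S. Belinschi, A. Guionnet, and J. Huang, "Large deviation principles via spherical integrals," *Probab. Math. Phys.*, vol. 3, 2022.

[15] A. Knutson and T. Tao, "Honeycombs and sums of Hermitian matrices," *Notices Amer. Math. Soc.*, vol. 48, 2001.

[16] R. Coquereaux and J.-B. Zuber, "From orbital measures to Littlewood–Richardson coefficients and hive polytopes," *Ann. Inst. Henri Poincaré D*, vol. 5, 2018.

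[17] A. A. Klyachko, "Random walks on symmetric spaces and inequalities for matrix spectra," *Linear Algebra Appl.*, vol. 319, 2000.

[18] H. Narayanan and S. Sheffield, "Large deviations for random hives and the spectrum of the sum of two random matrices," *Ann. Probab.*, vol. 52, 2024.

[19] H. Narayanan, S. Sheffield, and T. Tao, "Sums of GUE matrices and concentration of hives from correlation decay of eigengaps," *Probab. Theory Related Fields*, 2024.

[20] H. Narayanan, "Estimating certain non-zero Littlewood–Richardson coefficients," 2013, preprint.

[21] S. Helgason, *Groups and Geometric Analysis*. Academic Press, 1984.

[22] A. Prékopa, "On logarithmic concave measures and functions," *Acta Sci. Math. (Szeged)*, vol. 34, 1973.

[23] R. Bhatia, *Matrix Analysis*. Springer, 1997.

[24] M. Dyer, A. Frieze, and R. Kannan, "A random polynomial-time algorithm for approximating the volume of convex bodies," *J. ACM*, vol. 38, 1991.
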